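\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}

\title{\bf Geometric quantiles on hyperbolic spaces are unique and asymptotically normal at almost every index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shin and Oh proved that sample geometric quantiles on a Hadamard manifold are jointly asymptotically normal, assuming among other things a unique quantile, a locally bounded density and a nonsingular Hessian. We show that on hyperbolic spaces, and on their products, these assumptions can be dropped at almost every index: uniqueness and joint asymptotic normality hold there for every distribution with a finite second moment. On a general Hadamard manifold we give a sufficient condition for asymptotic normality which is weaker than theirs, and which is also necessary when the quantile is not an atom and the score is nondegenerate. Counterexamples show that the exceptional indices, the second moment and the restriction on the manifold cannot be removed from the first result. One of them disproves the uniqueness conjecture of Shin and Oh.
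\end{abstract}

\section{Introduction}

Hierarchical data are often embedded in hyperbolic space, and their analysis calls for statistical tools adapted to non-positive curvature. In $\R^n$, the geometric quantile of \citet{Chaudhuri1996} minimises $E[|X-p|+u^T(X-p)]$ over $p$, for an index $u$ in the open unit ball. \citet{ShinOh2023} carried this definition to Hadamard spaces, indexing quantiles by a level $\beta\in[0,1)$ and a point $\xi$ at infinity.

Their main theorem (Theorem 6, in their Section 4.2) gives the joint asymptotic normality of finitely many sample quantiles on a Hadamard manifold. It assumes that each quantile is unique, that $X$ has a bounded density near it, and that the expected Hessian of the loss is nonsingular, together with smoothness and moment conditions. The loss is not convex when $\beta>0$, so uniqueness and nonsingularity are hard to verify. In their Remark 2 they conjecture that quantiles are unique whenever $X$ is not supported on a geodesic.

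Other results keep assumptions of the same kind. \citet{ShinOh2025} weaken the smoothness and moment conditions by passing to a different loss, but still require uniqueness, a bounded density and a nonsingular Hessian. \citet{Brunel2023} needs no density, but treats geodesically convex losses whose risk has a unique minimiser and a positive definite Hessian. The general theorems of \citet[Theorem 5.23]{Vaart1998} and \citet{Eltzner2019} assume an expansion of the risk at its minimiser.

Our main result, Theorem \ref{main}, assumes only a second moment. On any product of hyperbolic and Euclidean spaces, it gives uniqueness and joint asymptotic normality outside a null set of indices. The distribution is fixed and may have atoms or singular parts. This differs from results in which the distribution is perturbed, such as those of \citet{Huckemann2026} on Fr\'echet means. The proof rests on a hidden convexity: the directional part of the loss is strictly convex in coordinates in which geodesics are straight lines.

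Sections \ref{geom} and \ref{def} fix notation. Section \ref{lst} gives a criterion for asymptotic normality on any Hadamard manifold, which contains the theorem of Shin and Oh. Section \ref{hyp} treats hyperbolic spaces, Section \ref{counter} presents the counterexamples, and Section \ref{conc} lists what remains open. All proofs are in the supplement.

\section{Hadamard manifolds and the boundary at infinity}\label{geom}

Let $M$ be a Hadamard manifold of dimension $n$, that is, a complete, simply connected $C^\infty$ Riemannian manifold of non-positive sectional curvature. Fix $o\in M$. We write $d$, $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ and $\nabla$ for the Riemannian distance, inner product, norm and gradient. Each $d(x,\cdot)$ is convex along geodesics, and each inverse exponential map $\log_p:M\to T_pM$ is a $1$-Lipschitz diffeomorphism; see \citet{Bridson1999}.

The boundary at infinity $\partial M$ consists of the classes of unit-speed rays that stay a bounded distance apart. For $\xi\in\partial M$, let $\xi_p$ be the initial velocity of the ray from $p$ to $\xi$. The radial field $p\mapsto\xi_p$ is $C^1$. Moreover, as $y$ tends to $\xi$ along a ray, the fields $p\mapsto\log_p(y)/d(p,y)$ converge to it in $C^1$ on compact sets \citep[Proposition 3.1 and its proof]{Heintze1977}.

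We write $\Hy^n$ for the hyperbolic space of curvature $-1$, with $\Hy^1=\R$. A \emph{hyperbolic product} is a finite Riemannian product of such spaces, each with its metric multiplied by a positive constant. Hyperbolic and Euclidean spaces are examples.

\section{Definition and basic properties}\label{def}

Throughout, $X,X_1,X_2,\ldots$ are i.i.d.\ elements of $M$ with $E\,d(o,X)<\infty$, as in \citet{ShinOh2023}. For an \emph{index} $(\beta,\xi)\in[0,1)\times\partial M$, put
\[
k(x,p;\xi)=\langle\xi_p,\log_p(x)\rangle,\qquad \rho(x,p)=d(x,p)+\beta k(x,p;\xi),
\]
and
\[
D(p)=E\,d(X,p),\qquad V(p)=E\log_p(X),\qquad K(p;\xi)=\langle\xi_p,V(p)\rangle .
\]
We omit $\xi$ when it is fixed. A \emph{quantile} is a minimiser of $G=E\rho(X,\cdot)=D+\beta K$. A \emph{sample quantile} $\hat q_N$ is a measurable choice of minimiser of $\hat G_N=N^{-1}\sum_{i=1}^N\rho(X_i,\cdot)$. The set of quantiles is nonempty and compact, and the distance from $\hat q_N$ to it tends to $0$ almost surely \citep[Proposition 3 and Lemma C.2]{ShinOh2023}.

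``Almost every index'' refers to Lebesgue measure for the vector $u=\beta\xi_o$ in the unit ball of $T_oM$.

\section{Asymptotic properties on Hadamard manifolds}\label{lst}

Identify $M$ with an open subset of $\R^n$ by any $C^\infty$ global chart, and let $|\cdot|$ be the Euclidean norm. Let $\Psi(x,p)$ be the Euclidean gradient of $\rho(x,\cdot)$ at $p$, the gradient of $d(x,\cdot)$ being taken as $0$ at $p=x$. Let $\partial^2\rho(x,p)$ be the Euclidean Hessian, where it exists.

Given a quantile $q$ and a closed Euclidean ball $U\subset M$ centred at $q$, define
\[
f(h)=G(q+h)-G(q),\qquad f^*(z)=\max_{h:\,q+h\in U}\{z^Th-f(h)\}.
\]
We use two conditions.
\begin{itemize}
\item[(C1)] $E\sup_{p\in U}\|\beta\nabla k(X,p)\|^2<\infty$ for some such ball $U$.
\item[(C2)] $f^*(z)=\tfrac12z^TAz+o(|z|^2)$ as $z\to0$, for some symmetric matrix $A$.
\end{itemize}
When $q$ is the only quantile, (C2) does not depend on $U$. Since $f^*\geq0$, the matrix $A$ is positive semidefinite. Normal laws below are allowed to be degenerate.

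\begin{theorem}\label{clt}
Let $M$ be a Hadamard manifold.

(a) Suppose that for $j=1,\ldots,m$ the index $(\beta_j,\xi_j)$ has a unique quantile $q_j$ and satisfies (C1) and (C2), with matrix $A_j$. Then
\begin{equation}\label{bahadur}
\sqrt N(\hat q_{j,N}-q_j)=-\frac{A_j}{\sqrt N}\sum_{i=1}^N\big(\Psi_j(X_i,q_j)-E\Psi_j(X,q_j)\big)+o_P(1).
\end{equation}
Hence $\sqrt N(\hat q_{j,N}-q_j)_{j\le m}\rightsquigarrow N(0,A\Sigma A)$, where $A=\mathrm{diag}(A_1,\ldots,A_m)$ and $\Sigma$ is the covariance matrix of $(\Psi_j(X,q_j))_{j\le m}$.

(b) Conversely, suppose that an index has a unique quantile $q$ and satisfies (C1), that $P(X=q)=0$, and that $\Psi(X,q)$ has a nonsingular covariance matrix. If $\sqrt N(\hat q_N-q)$ converges weakly to a centred normal law, then (C2) holds.
\end{theorem}

The proof is in Section \ref{pfclt}. The theorem involves no density and no second derivative of the radial field. Under classical conditions, $A$ is the inverse Hessian.

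\begin{corollary}\label{classical}
Let $q$ be the unique quantile. Suppose that $p\mapsto\beta\xi_p$ is $C^2$, that $E[1/d(X,q)]<\infty$, and that
\begin{equation}\label{hessmoment}
E\Big[\sup_{p\in U}|\partial^2\rho(X,p)|\,;\,X\notin S\Big]<\infty
\end{equation}
for some compact $S\supset U$. Then $\Lambda=E\,\partial^2\rho(X,q)$ exists, $E\Psi(X,q)=0$, and $f(h)=\frac12h^T\Lambda h+o(|h|^2)$. If $\Lambda$ is nonsingular, then (C2) holds with $A=\Lambda^{-1}$, and so does \eqref{bahadur} under (C1).
\end{corollary}

\begin{remark}
This contains Theorem 6 of \citet{ShinOh2023}. They assume that each $\beta k(x,\cdot)$ is $C^2$ away from $x$; applied to $n$ points with independent logarithms, this makes $\beta\xi_p$ a $C^2$ field. Their bounded density gives $E[1/d(X,q)]<\infty$, as they take $n\geq2$. Their conditions (II) and (III) are $E|\Psi(X,q)|^2<\infty$ and \eqref{hessmoment} with the integrand squared, and together these imply (C1).

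The corollary could also be deduced from \citet[Theorem 5.23]{Vaart1998}. We need Theorem \ref{clt} for distributions whose risk has no Hessian. Linear tilts and conjugate functions have been used for convex $M$-estimation by, among others, \citet{Duchi2021} and \citet{Takanashi2017}.
\end{remark}

\section{Quantiles on hyperbolic spaces}\label{hyp}

\subsection{Convexity and uniqueness}

Represent $\Hy^n$ as the upper half-space $\{(y,\lambda):y\in\R^{n-1},\lambda>0\}$ with $\xi=\infty$, and put $w=|y|^2+\lambda^2$. The coordinates $(y,w)$ identify $\Hy^n$ with the convex set $\{w>|y|^2\}$.

\begin{proposition}\label{convex}
In the coordinates $(y,w)$, geodesics are reparametrised straight lines, and $k(x,\cdot\,;\xi)+\log\lambda$ is convex for every $x$. For $x=(0,1)$,
\begin{equation}\label{formula}
k(x,p;\xi)=-\log\lambda+\int_0^\infty\frac{|y|^2}{(1+\tau)\Delta_\tau}\,d\tau,\qquad \Delta_\tau=\lambda^2\tau^2+(1+w)\tau+1 .
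\end{equation}
Consequently $K$ is strongly convex on compact convex sets in these coordinates.
\end{proposition}

Formula \eqref{formula} was suggested by the concavity of the relative operator entropy of \citet{Fujii1989}; the proof in Section \ref{pfconvex} is direct. Along a geodesic, $D$ and $K$ are thus both convex, but in different parameters. Their sum can have several minimisers, but no two of these have the same value of $K$. This leads to the following result.

\begin{theorem}\label{direction}
Let $M=\Hy^n$ and fix any $\xi\in\partial M$.

(a) The $(\beta,\xi)$-quantile $q$ is unique for all but countably many $\beta$.

(b) Suppose that $E\,d(o,X)^2<\infty$. For almost every $\beta$ we have $d(\hat q_N,q)=O_P(N^{-1/2})$; and if also $E[1/d(X,q)]<\infty$, then $\Lambda$ is positive definite and \eqref{bahadur} holds with $A=\Lambda^{-1}$.
\end{theorem}

\subsection{Joint asymptotic normality}

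Varying $\xi$ as well removes the last local condition on the distribution.

\begin{theorem}\label{main}
Let $M$ be a hyperbolic product and suppose that $E\,d(o,X)^2<\infty$. Outside a null set of indices, the quantile is unique and (C1) and (C2) hold. Hence the sample quantiles at any finitely many indices outside this set satisfy \eqref{bahadur} and are jointly asymptotically normal. At each such index with $E[1/d(X,q)]<\infty$, the matrix $\Lambda$ is positive definite and $A=\Lambda^{-1}$.
\end{theorem}

Theorems \ref{direction} and \ref{main} are proved in Sections \ref{pfdirection} and \ref{pfmain}.

\begin{remark}
If $n\geq2$ and $X$ has a locally bounded density, the limit is $N(0,\Lambda^{-1}\Sigma\Lambda^{-1})$, exactly as in \citet{ShinOh2023}. For general $X$, singular $A$ must be allowed, as a constant $X$ already shows.

Alexandrov's theorem is a known source of quadratic growth under almost every linear perturbation; see \citet[Proposition 8]{Bolte2009}. In $\R^n$ the index is such a perturbation. In $\Hy^n$ it is not, and Proposition \ref{convex} supplies the missing information.
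\end{remark}

\section{Counterexamples}\label{counter}

One might hope for Theorem \ref{main} at every index, or with a first moment only, or on every Hadamard manifold. Each of these statements is false.

\begin{theorem}\label{sharp}
(a) Let $n\geq2$, $\beta\in(0,1)$ and $\xi\in\partial\Hy^n$. Some distribution on $\Hy^n$ with a positive $C^\infty$ density and a finite second moment has more than one $(\beta,\xi)$-quantile.

(b) Let $n\geq 2$, and let $X\in\Hy^n$ have a bounded density that is rotationally symmetric about $o$, with $E\,d(o,X)<\infty=E\,d(o,X)^2$. Then for every index with $\beta>0$ and every $q\in\Hy^n$, the sequence $\sqrt N\,d(\hat q_N,q)$ is not bounded in probability.

(c) There are a Hadamard surface, flat outside a disc, and a distribution on four of its points, which has exactly two quantiles at every index in a nonempty open set.

At the indices in (a) and (c), no choice of sample quantiles converges in probability to a point.
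\end{theorem}

Part (a) disproves the conjecture in Remark 2 of \citet{ShinOh2023}. The proof is in Section \ref{pfsharp}.

\section{Conclusion}\label{conc}

On hyperbolic products, a second moment suffices for the asymptotic normality of sample quantiles at almost every index. We have not determined which other Hadamard manifolds share this property. In particular, it remains open for positive definite matrices of order at least three, where Theorem \ref{clt} applies but its conditions must still be checked. We also do not know whether the condition $E[1/d(X,q)]<\infty$ is needed for asymptotic normality in Theorem \ref{direction}(b), where the direction is prescribed.

\appendix
\section*{Supplement}
\section{Proofs}

The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Proofs of Theorem \ref{clt} and Corollary \ref{classical}}\label{pfclt}

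We say that $f$ has \emph{quadratic growth} if $f(h)\geq c|h|^2$ near $0$. When $q$ is the unique quantile, compactness extends this to all of $U-q$, with a smaller $c$. We write $h_z$ for any maximiser in the definition of $f^*(z)$.

\begin{lemma}\label{conj}
Let $q$ be the unique quantile.

(a) Under quadratic growth, $h_z=O(|z|)$, $f(h_z)=O(|z|^2)$ and $f^*(z)=O(|z|^2)$.

(b) (C2) implies quadratic growth. If $A=0$, then $f(h)/|h|^2\to\infty$ as $h\to0$.

(c) Assume (C2). If $s\downarrow0$, $z=O(s)$ and $z^Th-f(h)\geq f^*(z)-o(s^2)$, then $h=Az+o(s)$. The same holds with $O_P$ and $o_P$.
\end{lemma}

\begin{proof}
(a) Use $c|h_z|^2\le f(h_z)\le z^Th_z$.

(b) If $f^*(z)\le C|z|^2$ near $0$, the choice $z=h/(2C)$ gives $f(h)\geq|h|^2/(4C)$ near $0$. When $A=0$, every $C>0$ is admissible.

(c) For fixed $\eta>0$, uniformly over unit vectors $e$,
\[
\eta s\,e^Th\le f^*(z+\eta se)-f^*(z)+o(s^2)=\eta s\,e^TAz+\tfrac12\eta^2s^2e^TAe+o(s^2).
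\]
Divide by $\eta s^2$, and let first $s$ and then $\eta$ tend to $0$.
\end{proof}

Put
\[
R_N(h)=\hat G_N(q+h)-\hat G_N(q)-f(h),\qquad Z_N=-\frac1{\sqrt N}\sum_{i=1}^N\big(\Psi(X_i,q)-E\Psi(X,q)\big).
\]

\begin{lemma}\label{emp}
Assume (C1) at a quantile $q$.

(a) $E\sup_{|h|\le\delta,\,q+h\in U}|R_N(h)|\le C_0\delta/\sqrt N$ for some $C_0$ and all $\delta$ and $N$.

(b) If $P(X=q)=0$, then $\sup_{|t|\le a}|NR_N(t/\sqrt N)+Z_N^Tt|=o_P(1)$ for each $a>0$.

(c) If $q$ is unique and $f(h)\geq c|h|^2$ near $0$, then $\limsup_NP(\sqrt N|\hat q_N-q|\geq a)\le4C_0/(ca)$ for each $a>0$.
\end{lemma}

\begin{proof}
We use the following maximal inequality \citep[Example 19.7 and Corollary 19.35]{Vaart1998}. If measurable functions $g_t$, $t\in\R^n$, $|t|\le\delta$, satisfy $g_0=0$ and $|g_t-g_{t'}|\le\ell\,|t-t'|$, then
\[
E\sup_{|t|\le\delta}\Big|\frac1{\sqrt N}\sum_{i=1}^N\big(g_t(X_i)-Eg_t(X)\big)\Big|\le C_n\,\delta\,(E\ell(X)^2)^{1/2}.
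\]
By (C1), $\rho(x,\cdot)$ is Lipschitz on $U$ with a square-integrable constant $\ell(x)$. This gives (a).

For (b), take $g_t(x)=\sqrt N\{\rho(x,q+t/\sqrt N)-\rho(x,q)\}-\Psi(x,q)^Tt$. For $x\neq q$, its Lipschitz constant on $|t|\le a$ is at most $2\ell(x)$, and it tends to $0$ because $\rho(x,\cdot)$ is $C^1$ near $q$. Dominated convergence finishes the argument.

For (c), let $\hat h=\hat q_N-q$. By consistency, $c|\hat h|^2\le f(\hat h)\le-R_N(\hat h)$ with probability tending to $1$. By (a) and Markov's inequality, the intersection of this event with $\{2^ja\le\sqrt N|\hat h|<2^{j+1}a\}$ has probability at most $2^{1-j}C_0/(ca)$. Sum over $j\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
(a) It suffices to prove \eqref{bahadur} for one index. If $A=0$, it follows from Lemmas \ref{conj}(b) and \ref{emp}(c), since $c$ can be taken arbitrarily large.

Suppose that $\alpha=P(X=q)>0$. Dominated convergence gives
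\begin{equation}\label{atom}
f(h)=\alpha\|h\|+g^Th+o(|h|),\qquad g=E\Psi(X,q),
\end{equation}
where $\|h\|$ is the norm of $T_qM$. By Lemma \ref{conj}, $h_{\pm z}=\pm Az+o(|z|)$ and
\[
2\alpha\|Az\|+o(|z|)=f(h_z)+f(h_{-z})=O(|z|^2).
\]
Thus $A=0$, a case already treated.

Now suppose that $P(X=q)=0$, and put $z_N=Z_N/\sqrt N$. Both $\hat h=\hat q_N-q$ and $h_{z_N}$ are $O_P(N^{-1/2})$. Since $\hat G_N(q+\hat h)\le\hat G_N(q+h_{z_N})$, Lemma \ref{emp}(b) gives
\[
z_N^T\hat h-f(\hat h)\geq f^*(z_N)-o_P(1/N).
\]
Lemma \ref{conj}(c), with $s=N^{-1/2}$, now gives \eqref{bahadur}.

(b) Let $T_N=\sqrt N(\hat q_N-q)\rightsquigarrow N(0,\Gamma)$, and let $\Sigma$ be the covariance matrix of $\Psi(X,q)$. For positive integers $a$ and large $N$, the functions
\[
\phi_{N,a}(z)=\max_{|t|\le a}\{z^Tt-Nf(t/\sqrt N)\}
\]
are convex, $a$-Lipschitz and zero at $0$. So every subsequence has a further subsequence along which $\phi_{N,a}\to\phi_a$ locally uniformly for each $a$, and $(Z_N,T_N)\rightsquigarrow(Z,T)$. On $\{|T_N|\le a\}$, Lemma \ref{emp}(b) shows that $T_N$ attains $\phi_{N,a}(Z_N)$ up to $o_P(1)$, so that
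\[
\phi_{N,a}(z)\geq\phi_{N,a}(Z_N)+(z-Z_N)^TT_N-o_P(1)\quad\text{for all }z.
\]
By the portmanteau theorem, $(Z,T)$ lies almost surely in the set
\[
\{(z,t):t\in\partial\phi_a(z)\text{ for every integer }a>|t|\}.
\]
Any finitely many points of this set lie in the graph of a single $\partial\phi_a$, so the set is cyclically monotone.

Two laws on $\R^n$, the first absolutely continuous, have only one coupling with cyclically monotone support \citep{McCann1995}. The matrix $A=\Sigma^{-1/2}(\Sigma^{1/2}\Gamma\Sigma^{1/2})^{1/2}\Sigma^{-1/2}$ is positive semidefinite and satisfies $A\Sigma A=\Gamma$, so $(Z,AZ)$ is such a coupling. Hence $T=AZ$ almost surely. As $Z$ has a positive density, $\nabla\phi_2(z)=Az$ for almost every $z$ in the open convex set $\{|Az|<2\}$, and $\phi_2(z)=\frac12z^TAz$ there. This limit does not depend on the subsequence. Therefore
\begin{equation}\label{philim}
\phi_{N,2}(z)\to\tfrac12z^TAz\quad\text{uniformly on a ball about }0.
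\end{equation}

For a small fixed $\epsilon>0$, all large $N$ and $1\le|t|\le2$, it follows that
\[
Nf(t/\sqrt N)\geq\epsilon|t|^2-\phi_{N,2}(\epsilon t)\geq\epsilon|t|^2/2 .
\]
Every small $h\ne0$ is of the form $t/\sqrt N$ with such $t$ and $N$, so $f$ has quadratic growth. By Lemma \ref{conj}(a), $Nf^*(z/\sqrt N)=\phi_{N,2}(z)$ on a fixed ball about $0$. Now \eqref{philim} is (C2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{classical}]
For $x\in S$ and $p\in U\setminus\{x\}$, the gradient $\Psi(x,p)$ is bounded and $|\partial^2\rho(x,p)|\le C/|x-p|$, because $d^2$ is smooth and $\beta\xi_p$ is $C^2$. Hence, for $x\in S\setminus\{q\}$,
\[
|\rho(x,q+h)-\rho(x,q)-\Psi(x,q)^Th|\le C|h|^2/d(x,q).
\]
Here we use the Hessian bound if $|h|\le|x-q|/2$, and the gradient bound otherwise. For $x\notin S$, the left side is at most $|h|^2\sup_U|\partial^2\rho(x,\cdot)|$. These bounds show that $\Psi(X,q)$ and $\partial^2\rho(X,q)$ are integrable, and dominated convergence gives
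\[
f(h)=E\Psi(X,q)^Th+\tfrac12h^T\Lambda h+o(|h|^2).
\]
Since $f\geq0$, the linear term vanishes and $\Lambda$ is positive semidefinite. If $\Lambda$ is nonsingular, then $f$ has quadratic growth. Maximising over $h=O(|z|)$ then gives $f^*(z)=\frac12z^T\Lambda^{-1}z+o(|z|^2)$.
\end{proof}

\subsection{Proof of Proposition \ref{convex}}\label{pfconvex}

We use the elementary identity
\begin{equation}\label{int}
\frac r{\sinh r}=\varphi(\cosh r),\qquad\varphi(b)=\int_0^\infty\frac{dt}{t^2+2bt+1}.
\end{equation}

\begin{proof}
On a vertical geodesic, $y$ is constant. On any other geodesic, $y$ moves along a line and $|y-y_0|^2+\lambda^2$ is constant for some $y_0$, so $w$ is an affine function of $y$. Thus geodesics are straight.

Let $x=(0,1)$ and $r=d(x,p)$. Then $\cosh r=(1+w)/(2\lambda)$, and $\xi_p=\lambda\partial_\lambda$ in the coordinates $(y,\lambda)$. Since $\log_p(x)=-\nabla(r^2/2)$, the substitution $t=\lambda\tau$ in \eqref{int} gives
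\[
k=\frac r{\sinh r}(\cosh r-\lambda)=\int_0^\infty\frac{(1+w)/2-\lambda^2}{\Delta_\tau}\,d\tau .
\]
The function $\frac12\log\Delta_\tau-\log(1+\tau)$ goes from $0$ to $\log\lambda$ as $\tau$ goes from $0$ to $\infty$, so
\[
\log\lambda=\int_0^\infty\Big(\frac{\lambda^2\tau+(1+w)/2}{\Delta_\tau}-\frac1{1+\tau}\Big)d\tau .
\]
Adding the two displays gives \eqref{formula}, because
\[
(1+\tau)\{1+w+\lambda^2(\tau-1)\}-\Delta_\tau=w-\lambda^2=|y|^2 .
\]

The function $\Delta_\tau=(w-|y|^2)\tau^2+(1+w)\tau+1$ is positive and concave in $(y,w)$. The function $|y|^2/\Delta$ is convex in $(y,\Delta)$ for $\Delta>0$, and non-increasing in $\Delta$. So the integrand in \eqref{formula} is convex.

A general $x=(y_0,\lambda_0)$ is sent to $(0,1)$ by the isometry $(y,\lambda)\mapsto(y-y_0,\lambda)/\lambda_0$. This map fixes $\xi$, is affine in $(y,w)$, and changes $\log\lambda$ by a constant. Hence $k(x,\cdot)+\log\lambda$ is convex for every $x$, and so is $K+\log\lambda$. Finally, the Hessian of $-\log\lambda=-\frac12\log(w-|y|^2)$ is the positive definite form $\lambda^{-2}|dy|^2+\frac12\lambda^{-4}(dw-2y^Tdy)^2$.
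\end{proof}

\subsection{Proof of Theorem \ref{direction}}\label{pfdirection}

Here and in Section \ref{pfmain}, $M=M_1\times\cdots\times M_l$ is a hyperbolic product. Rescaling a factor multiplies its function $k$ by a constant, so computations within one factor may be made in $\Hy^n$.

Write $u=\beta\xi_o=(u_1,\ldots,u_l)$, and let $\mathcal U=\{u:\|u\|<1,\ u_i\neq0\text{ for all }i\}$. This set has full measure. For $u\in\mathcal U$, put $\beta_i=\|u_i\|$ and let $\xi_i\in\partial M_i$ be the direction of $u_i$. Rays and logarithms split over the factors, so
\[
G(p,u)=D(p)+W(p,u),\qquad W(p,u)=\sum_{i=1}^l\beta_iK_i(p_i;\xi_i),
\]
where $K_i$ is the function $K$ of the $i$th component of $X$.

\begin{lemma}\label{smooth}
For $p$ in a compact set, every $p$-derivative of $\log_p(x)$ is $O(1+d(o,x))$. The function $W$ is $C^\infty$ on $M\times\mathcal U$, and its $p$-derivatives are real-analytic in $u$. Condition \eqref{hessmoment} holds, and (C1) holds if $E\,d(o,X)^2<\infty$.
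\end{lemma}

\begin{proof}
In the hyperboloid model of $\Hy^n$, we have $\log_p(x)=\varphi(b)(x-bp)$, where $b=\cosh d(x,p)$ is bilinear in $(x,p)$. For $p$ in a compact set, the coordinates of $x$ are $O(b)$, and so are all $p$-derivatives of $b$ and of $x-bp$. By \eqref{int}, $|\varphi^{(j)}(b)|\le j!\,b^{-j}\varphi(b)$. Thus all derivatives of $\log_p(x)$ are $O(b\varphi(b))$, and $b\varphi(b)=r\coth r\le1+r$ with $r=d(x,p)$.

It follows that $V$ is $C^\infty$. The radial field is $\xi_p=-p-(o+\xi_o)/\langle p,o+\xi_o\rangle_{\mathbf M}$, where $\langle\cdot,\cdot\rangle_{\mathbf M}$ is the Minkowski product. This gives the claims about $W$ and (C1). For \eqref{hessmoment}, note also that the Hessian of $d(x,\cdot)^2$ is $O(1+d)$, so that of $d(x,\cdot)$ is $O(1+1/d)$.
\end{proof}

\begin{lemma}\label{growth}
Fix $\xi_1,\ldots,\xi_l$, and regard $v=\min_pG$ as a function of $\mathbf b=(\beta_1,\ldots,\beta_l)$, with all $\beta_i>0$. Where $v$ is differentiable, the quantile is unique. Where $v$ has a second-order Taylor expansion, $f$ has quadratic growth.
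\end{lemma}

\begin{proof}
Let $\mathbf K=(K_1,\ldots,K_l)$. Any quantile $q$ satisfies $v(\mathbf b+t)\le v(\mathbf b)+t^T\mathbf K(q)$, so differentiability forces $\mathbf K(q)=\nabla v(\mathbf b)$. Two distinct quantiles therefore have the same $\mathbf K$, and hence the same $D$. At their geodesic midpoint, $D$ is no larger, by convexity. By Proposition \ref{convex}, $K_i$ is strictly smaller there for each factor in which the two points differ, and it is unchanged for the other factors. This contradicts minimality.

Now assume a second-order expansion. For small $t$ and all $p$,
\[
G(p)+t^T\mathbf K(p)\geq v(\mathbf b+t)\geq G(q)+t^T\mathbf K(q)-C|t|^2 .
\]
Taking $t=-(\mathbf K(p)-\mathbf K(q))/(2C)$ gives, for $p$ near $q$,
\begin{equation}\label{Kcontrol}
|\mathbf K(p)-\mathbf K(q)|^2\le4C\,(G(p)-G(q)).
\end{equation}
Let $m$ be the geodesic midpoint of $p$ and $q$, and $d_i=d(p_i,q_i)$. In the coordinates of Proposition \ref{convex}, $m_i=(1-\theta_i)q_i+\theta_ip_i$. Here $\theta_i=\frac12+O(d_i)$, because $m_i=(p_i+q_i)/2+O(d_i^2)$ in any smooth chart. Strong convexity gives
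\begin{align*}
K_i(p_i)+K_i(q_i)-2K_i(m_i)&\geq2cd_i^2-Cd_i|K_i(p_i)-K_i(q_i)|\\
&\geq cd_i^2-C|K_i(p_i)-K_i(q_i)|^2 .
\end{align*}
Since $G(m)\geq G(q)$ and $D$ is geodesically convex,
\[
G(p)-G(q)\geq G(p)+G(q)-2G(m)\geq c\,d(p,q)^2-C|\mathbf K(p)-\mathbf K(q)|^2 .
\]
Together with \eqref{Kcontrol}, this is quadratic growth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{direction}]
As a minimum of affine functions, $v$ is concave in $\beta$. It is therefore differentiable outside a countable set, and has a second-order expansion almost everywhere. Apply Lemmas \ref{smooth}, \ref{growth} and \ref{emp}(c), and Corollary \ref{classical}. Quadratic growth makes $\Lambda$ positive definite.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{pfmain}

On $\Hy^n$ we have
\begin{equation}\label{grad}
\nabla k(x,p;\xi)=-H_x\xi_p-\log_p(x)+\langle\xi_p,\log_p(x)\rangle\xi_p ,
\end{equation}
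where $H_x$ is the Hessian of $d(x,\cdot)^2/2$ at $p$; this is Theorem 9 of \citet{ShinOh2023}. With $r=d(x,p)$, the eigenvalues of $H_x$ are $1$ along $\log_p(x)$ and $r\coth r$ on its orthogonal complement.

\begin{proof}
A quantile $q$ at $u$ satisfies $(1-\|u\|)D(q)\le G(q,u)\le2D(o)$. Quantiles therefore stay in a compact set as $u$ ranges over a compact subset of $\mathcal U$. By Lemma \ref{smooth}, $v(u)=\min_pG(p,u)$ is then locally the sum of a concave function and a quadratic. Alexandrov's theorem states that a concave function has a second-order Taylor expansion almost everywhere \citep[Section 6.4]{Evans1992}. So $v$ has one at each point of a set $\mathcal U_0$ of full measure.

For $u\in\mathcal U_0$, Lemma \ref{growth} gives a unique quantile $q(u)$ and quadratic growth. Lemma \ref{smooth} gives (C1). If $E[1/d(X,q(u))]<\infty$, Corollary \ref{classical} gives a positive definite $\Lambda$, and (C2) with $A=\Lambda^{-1}$. It remains to show that
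\[
\mathcal E=\{u\in\mathcal U_0:\text{(C2) fails at }u\}
\]
is null. In Steps 1--3, fix $u\in\mathcal E$ and $q=q(u)$. Necessarily $E[1/d(X,q)]=\infty$.

\medskip\noindent\emph{Step 1: tilts produced by the index.}
Let $B=\partial_p\partial_uW(q,u)$, an $n\times n$ matrix. Then
\begin{equation}\label{tilt}
G(q+h,u+t)-G(q,u+t)=f(h)+h^TBt+O\big(|h||t|(|h|+|t|)\big).
\end{equation}
Let $q+h(t)$ be any quantile at $u+t$. By compactness and uniqueness, $h(t)\to0$ as $t\to0$. The left side of \eqref{tilt} is non-positive at $h=h(t)$, so quadratic growth gives
\begin{equation}\label{ht}
h(t)=O(|t|),\qquad f(h(t))=O(|t|^2).
\end{equation}
Evaluating \eqref{tilt} at $h(t)$ and at $h_{-Bt}$ yields
\[
v(u+t)-G(q,u+t)=-f^*(-Bt)+O(|t|^3).
\]
The left side has a second-order expansion in $t$, and $f^*(z)=O(|z|^2)$. Hence, for some quadratic form $Q$,
\begin{equation}\label{range}
f^*(Bt)=Q(t)+o(|t|^2).
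\end{equation}

\medskip\noindent\emph{Step 2: growth is faster than quadratic off one line.}
Call a unit vector $e$ \emph{slow} if $h_j/|h_j|\to e$ for some $h_j\to0$ with $f(h_j)=O(|h_j|^2)$. We claim that all slow vectors lie on one line. The claim does not depend on the chart, so we prove it in normal coordinates at $q$.

If $\alpha=P(X=q)>0$, then \eqref{atom} and $f\geq0$ give $|g|\le\alpha$. A slow vector satisfies $\alpha+g^Te=0$, and so equals $-g/\alpha$.

If $P(X=q)=0$, put $Y=\log_q(X)$. Then $D$ is differentiable at $q$, and minimality gives $\nabla_pW(q,u)=E[Y/|Y|]$. Since $W$ is smooth and $d(X,\exp_qh)\geq|Y-h|$,
\[
f(h)+C|h|^2\geq E\big[\,|Y-h|-|Y|+h^TY/|Y|\,\big].
\]
The integrand is non-negative. Dividing by $|h_j|^2$ and applying Fatou's lemma, we find that every slow $e$ satisfies $E[\sin^2\angle(e,Y)/|Y|]<\infty$. For linearly independent $e$ and $e'$, the sum $\sin^2\angle(e,Y)+\sin^2\angle(e',Y)$ is bounded away from $0$. If both were slow, we would have $E[1/|Y|]<\infty$, which is false. This proves the claim.

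Return to the original chart, and let $e$ be a unit vector spanning a line that contains all slow vectors. Passing to subsequences shows that, as $s\downarrow0$,
\begin{equation}\label{line}
h=O(s)\ \text{ and }\ f(h)=O(s^2)\quad\Longrightarrow\quad h=(e^Th)e+o(s).
\end{equation}

\medskip\noindent\emph{Step 3: the quantile is stationary at $u$.}
Suppose that $z,z'=O(s)$ and $e^Tz=e^Tz'$. By Lemma \ref{conj}(a) and \eqref{line},
\[
f^*(z)\le f^*(z')+(z-z')^Th_z=f^*(z')+o(s^2),
\]
and the same holds with $z$ and $z'$ exchanged. If $B^Te\neq0$, choose $t_0$ with $e^TBt_0=1$ and take $z'=(e^Tz)Bt_0$. Then \eqref{range} gives $f^*(z)=Q(t_0)(e^Tz)^2+o(|z|^2)$, which is (C2). As $u\in\mathcal E$, we conclude that $B^Te=0$.

By \eqref{ht} and \eqref{line}, it follows that $h(t)^TBt=o(|t|^2)$. So \eqref{tilt} gives $c|h(t)|^2\le f(h(t))\le o(|t|^2)$. With $J=\det\partial_p\partial_uW$, we have shown that every $u\in\mathcal E$ satisfies
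\begin{equation}\label{bad}
J(q(u),u)=0,\qquad q(u')-q(u)=o(|u'-u|)\ \text{ as }u'\to u\text{ in }\mathcal U_0 .
\end{equation}

\medskip\noindent\emph{Step 4: $J(p,\cdot)$ vanishes on no open set.}
Up to a nonzero factor, $J(p,\cdot)$ is the product of the Jacobians of the maps $u_i\mapsto\beta_i\nabla K_i(p_i;\xi_i)$. For a line, this map is $u_i\mapsto-u_i$. For a factor of dimension at least two, it is positively homogeneous and analytic on the connected set $\{u_i\neq0\}$, so one regular point suffices.

Drop the subscript $i$, and use $\beta\xi_p$ as the variable. By \eqref{grad}, the map is
\[
\beta\xi_p\mapsto-\beta\big(H\xi_p+V-\langle V,\xi_p\rangle\xi_p\big),\qquad H=EH_X\geq I .
\]
Choose $\xi$ with $V=-\|V\|\xi_p$. The derivative there is $-(H+\|V\|\Pi)$, where $\Pi$ is the orthogonal projection onto $\xi_p^\perp$. This is invertible.

\medskip\noindent\emph{Step 5: $\mathcal E$ is null.}
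Let $\mathcal E_j$ be the set of $u\in\mathcal E$ such that all $u$-derivatives of $J$ of order at most $j$ vanish at $(q(u),u)$. Then $\mathcal E_0=\mathcal E$ by \eqref{bad}, and $\bigcap_j\mathcal E_j=\emptyset$ by Step 4 and analyticity.

Let $u\in\mathcal E_j\setminus\mathcal E_{j+1}$. Some $u$-derivative $F$ of $J$ of order $j$ has $\partial_uF(q(u),u)\neq0$. For $u'\in\mathcal E_j$, smoothness of $F$ and \eqref{bad} give
\[
0=F(q(u'),u')-F(q(u),u)=\partial_uF(q(u),u)^T(u'-u)+o(|u'-u|).
\]
Thus $\mathcal E_j$ is tangent to a hyperplane at $u$, and has outer density $0$ there. By Lebesgue's density theorem, applied to a measurable hull, any set has outer density $1$ at almost all of its points. So each $\mathcal E_j\setminus\mathcal E_{j+1}$ is null, and so is their union $\mathcal E$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}\label{pfsharp}

\begin{proof}[Proof of (a)]
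In the upper half-space with $\xi=\infty$, take $x_1=(0,1)$, $x_2=(y,1)$ with $|y|=a$, and $p=(0,a)$. The expressions for $\cosh r$ and $k$ in Section \ref{pfconvex} give, as $a\to\infty$,
\begin{gather*}
\rho(x_2,x_1)=2(1+\beta)\log a+O(1),\\
\rho(x_2,p)=\log a+O(1),\qquad\rho(x_1,p)=(1-\beta)\log a .
\end{gather*}
Let $r=d(x_1,x_2)$. The angle $\theta$ at $x_1$ between $x_2$ and $\xi$ satisfies $\cos\theta=\tanh(r/2)$, so $r\sin\theta\to0$. By \eqref{grad}, the gradient of $\rho(x_2,\cdot)$ at $x_1$ has norm at most $1+\beta+o(1)$.

Put $G_\omega=\omega\rho(x_1,\cdot)+\rho(x_2,\cdot)$ and $\omega_0=(1+3\beta/2)/(1-\beta)$, and fix a large $a$. Then $G_{\omega_0}(p)<G_{\omega_0}(x_1)$. On the other hand, $\rho(x_1,\cdot)\geq(1-\beta)d(x_1,\cdot)$. So there is a closed ball $S$ about $x_1$ on which $x_1$ is the strict minimiser of $G_\omega$ for all $\omega\geq\omega_0$. For a large $\omega_1$ we therefore have
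\begin{gather*}
\inf_{M\setminus S}G_{\omega_0}<\min_SG_{\omega_0},\qquad \inf_{M\setminus S}G_{\omega_1}>\min_SG_{\omega_1},\\
\min_{\omega_0\le\omega\le\omega_1}\Big(\min_{\partial S}G_\omega-\min_SG_\omega\Big)>0 .
\end{gather*}
Replace $\rho(x_i,\cdot)$ by $\int\rho(x,\cdot)\,\mu_i(dx)$, where the law $\mu_i$ has a positive $C^\infty$ density and a finite second moment. The loss is $2$-Lipschitz in $x$, so the three inequalities persist if $\int d(x,x_i)\,\mu_i(dx)$ is small enough. By continuity, $\inf_{M\setminus S}G_\omega=\min_SG_\omega$ for some $\omega$. This value is not attained on $\partial S$, and $G_\omega$ is coercive. Hence $(\omega\mu_1+\mu_2)/(1+\omega)$ has one quantile inside $S$ and another outside it.
\end{proof}

\begin{proof}[Proof of (b)]
Suppose that $\hat q_N-q=O_P(N^{-1/2})$. The observations are almost surely distinct, so at most one of them equals $\hat q_N$. The first-order condition at $\hat q_N$ \citep[Theorem 4]{ShinOh2023} then gives $\sum_i\Psi(X_i,\hat q_N)=O_P(1)$. By Lemma \ref{smooth}, for $p$ near $q$,
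\[
|\Psi(x,p)-\Psi(x,q)|\le C|p-q|\big(d(x,q)+1/d(x,q)\big),
\]
where for $|x-q|\le2|p-q|$ we use only that $\Psi$ is locally bounded. The last factor is integrable, so $N^{-1/2}\sum_i\Psi(X_i,q)=O_P(1)$. For i.i.d.\ vectors this forces $E|\Psi(X,q)|^2<\infty$ \citep[Section 10.1]{Ledoux1991}.

Let $\theta$ be the angle at $q$ between $x$ and $\xi$. By \eqref{grad},
\[
\|\nabla k(x,q)\|\geq\langle H_x\xi_q,\xi_q\rangle\geq d(x,q)\sin^2\theta .
\]
Choose an open cone at $o$ whose closure at infinity misses both ends of the geodesic through $q$ and $\xi$. Far out in this cone, $\sin\theta$ is bounded away from $0$. Rotational symmetry now gives $E\|\nabla k(X,q)\|^2=\infty$. As $\beta>0$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of (c)]
\emph{The surface.} Fix $\delta=1/10$ and $\psi=1/2$. Let $M$ be a complete, rotationally symmetric plane with centre $o$ and total curvature $-\delta$, whose curvature is negative on the open unit disc about $o$ and zero elsewhere. Call this disc the core. Outside the core, $M$ is part of a flat cone of total angle $2\pi+\delta$.

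Fix $\xi^0\in\partial M$, and let $\xi^t$ lie at cone angle $t$ anticlockwise from it. Consider the sector at $p$ that runs anticlockwise from the ray towards $\xi^t$ to the ray towards $\xi^{t'}$, where $0<t'-t<\pi$. Cutting it off by a large circle about $o$ and applying the Gauss--Bonnet theorem gives
\begin{equation}\label{GB}
\angle_p(\xi^t,\xi^{t'})=t'-t-(\text{total absolute curvature of the sector}).
\end{equation}

Picture the axis through $o$ and $\xi^0$ as vertical, with $\xi^0$ at the top. Let $\gamma$ be the unit-speed geodesic that crosses the axis at right angles, from left to right, at the point $\gamma(0)$ at distance $2$ below $o$. Develop the flat region to the right of the core onto the plane. For $t\in[0,\psi]$, the geodesic to $\xi^t$ that touches the core on its right is then a straight line, tilted to the left of the vertical by $t+\delta/2$. It crosses $\gamma$ at a point $\gamma(b_t)$, and $0<b_0<b_\psi$. Write $b=b_\psi$.

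Let $\Omega(s)$ be the total absolute curvature of the sector at $\gamma(s)$ from $\xi^0$ to $\xi^\psi$. It is continuous, and it is positive exactly when $-b_0<s<b$. By \eqref{GB} and reflection in the axis, $\angle_{\gamma(s)}(\xi^0,\xi^{\pm\psi})=\psi-\Omega(\pm s)$. Hence
\[
g(s)=\cos(\psi-\Omega(s))+\cos(\psi-\Omega(-s))-2\cos\psi
\]
is even, positive on $(-b,b)$, and zero at $b$.

\medskip\noindent\emph{A limiting configuration.} For $\sigma\in(b_0,b)$ and $L>0$, put $x_\pm=\gamma(\pm\sigma)$ and
\[
V_\infty(p)=\tfrac12\big(\log_p(x_+)+\log_p(x_-)\big)+L\big(\xi^\psi_p+\xi^{-\psi}_p\big),\qquad\Phi(p)=\langle\xi^0_p,V_\infty(p)\rangle .
\]
At $x_+$, the angle from $\gamma'$ to $\xi^0$ is $\pi/2+\delta/2$. So the component of $V_\infty(x_+)$ orthogonal to $\xi^0$ is
\[
\sigma\cos(\delta/2)-L\{\sin\psi-\sin(\psi-\Omega(\sigma))\}.
\]
Choose $L=L(\sigma)$ to make this zero. As $\sigma\uparrow b$, we have $L(\sigma)g(\sigma)\to c_1=b\cos(\delta/2)\tan\psi>0$.

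Along $\gamma$,
\[
\Phi(\gamma(s))=-s\langle\xi^0_{\gamma(s)},\gamma'(s)\rangle+Lg(s)+2L\cos\psi .
\]
The first term does not depend on $\sigma$, and has some Lipschitz constant $C_1$ on $[-b,b]$. Put $C_2=2(C_1+1)/c_1$. Let $\sigma$ be the first point of $[0,b]$ at which $g(s)e^{C_2s}$ falls to a given positive level. If the level is small, then $\sigma\in(b_0,b)$ and $Lg(\sigma)\geq c_1/2$. Moreover $g(s)\geq g(\sigma)(1+C_2(\sigma-s))$ on $[0,\sigma]$. Using the reflection, we obtain
\begin{equation}\label{ridge}
\Phi(\gamma(s))\geq\Phi(x_\pm)+\sigma-|s|\qquad(|s|\le\sigma).
\end{equation}

\medskip\noindent\emph{The distribution.} For a large integer $R$, let $y_\pm$ lie at distance $R$ from $o$ in the directions $\xi^{\pm\psi}$. Give mass $\epsilon$ to each of $y_\pm$ and mass $\frac12-\epsilon$ to each of $x_\pm$. Write $V_R$ for the resulting field $V$. By Section \ref{geom}, $R^{-1}\log_p(y_\pm)\to\xi_p^{\pm\psi}$ in $C^1$ on compact sets. The requirement that $V_R(x_+)$ be parallel to $\xi^0$ is a linear equation in $\epsilon$. Its solution satisfies $\epsilon R\to L$, and we use this $\epsilon$. Then $V_R\to V_\infty$ in $C^1$ on compact sets. By symmetry, $V_R(x_\pm)=a_R\,\xi^0_{x_\pm}$ for a single number $a_R$.

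Since $\sigma>b_0$, the rays from $x_\pm$ to $\xi^0$ miss the closed core. So by \eqref{GB}, for $p$ near $x_\pm$ and small $t$, the vector $\xi^t_p$ is $\xi^0_p$ rotated through $t$. Hence $K(x_\pm;\xi^t)=a_R\cos t$. Also $D(x_+)=D(x_-)$. Therefore
\begin{equation}\label{tie}
G(x_+)=G(x_-)\quad\text{at }(\beta,\xi^t),\text{ for all $\beta$ and all small }t.
\end{equation}

We claim that, for large $R$, the quantiles are exactly $x_+$ and $x_-$ whenever $R^{-1/2}<\beta<2R^{-1/2}$ and $|t|<1/R$. If not, \eqref{tie} gives a sequence $R\to\infty$ with such indices and with quantiles $p_R\notin\{x_+,x_-\}$. Up to an additive constant, $G=(1-2\epsilon)D_0+\beta\Phi_R$, where
\[
D_0=\tfrac12\big(d(x_+,\cdot)+d(x_-,\cdot)\big),\qquad\Phi_R=\langle\xi^t,V_R\rangle+\frac\epsilon\beta\sum_\pm\big(d(y_\pm,\cdot)-R\big).
\]
As $\epsilon/\beta\to0$, we have $\Phi_R\to\Phi$ locally uniformly, and in $C^1$ near $x_\pm$. The points $p_R$ are bounded, because $(1-\beta)(1-2\epsilon)D_0(p_R)\le G(x_+)=O(1)$. Minimality gives
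\begin{equation}\label{squeeze}
0\le(1-2\epsilon)\big(D_0(p_R)-\sigma\big)\le\beta\big(\Phi_R(x_\pm)-\Phi_R(p_R)\big).
\end{equation}
Every limit point of $p_R$ thus lies on the segment from $x_-$ to $x_+$ and has $\Phi\le\Phi(x_\pm)$. By \eqref{ridge}, it is an endpoint, say $x_+$.

Along a subsequence, write $p_R=\exp_{x_+}(\eta_Re_R)$ with $0<\eta_R\to0$ and unit vectors $e_R\to e$. Divide \eqref{squeeze} by $\eta_R$. The middle term tends to $\frac12(1+\langle e,\gamma'(\sigma)\rangle)$, and the right side is $O(\beta)$. So $e=-\gamma'(\sigma)$. But then \eqref{ridge} gives
\[
\big(\Phi_R(p_R)-\Phi_R(x_+)\big)/\eta_R\to\langle\nabla\Phi(x_+),e\rangle\geq1,
\]
and the right side of \eqref{squeeze} is eventually negative. This contradiction proves the claim, and with it (c).
\end{proof}

\begin{proof}[Proof of the last assertion]
In (a) and (c), the second moment is finite, (C1) holds, and all quantiles lie in the support of $X$. Suppose that $\hat q_N\to q$ in probability. Then $q$ is a quantile; let $q'$ be another. The function $x\mapsto\rho(x,q)-\rho(x,q')$ is continuous, has mean zero and is negative at $q$, so its variance is positive. As $G(\hat q_N)\geq G(q)$,
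\[
0\geq\sqrt N\big(\hat G_N(\hat q_N)-\hat G_N(q')\big)\geq\sqrt N\,R_N(\hat q_N-q)+\sqrt N\big(\hat G_N(q)-\hat G_N(q')\big).
\]
The first term on the right is $o_P(1)$ by Lemma \ref{emp}(a). The second has a nondegenerate normal limit. This is impossible.
\end{proof}

\end{document}
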